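\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Ks}{\mathcal{K}_s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

\begin{document}

\title{\bf A short proof of finite and infinite propagation for\\ porous medium equations with nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of
$$
\partial_t u=\nabla\cdot(u^{m-1}\nabla p),\qquad p=(-\Delta)^{-s}u,
$$
in $\RN$, with $m>1$ and $0<s<1$. Stan, del Teso and V\'azquez proved that the speed of propagation is finite for $m\ge2$, and that it is infinite for $1<m<2$ when $N=1$. We derive both statements from one pointwise identity for the density, with one explicit barrier for each. The integrated equation and its viscosity theory are not needed. As a result, the second statement holds in every dimension and in a stronger form: at each positive time, a nontrivial solution is bounded below by a positive multiple of $(1+|x|)^{-(N+2-2s)/(2-m)}$.
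\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(u^{m-1}\nabla p),\quad p=(-\Delta)^{-s}u, &\text{in } Q_T=\RN\times(0,T),\\[1mm]
u(x,0)=u_0(x) &\text{in }\RN,
\end{array}\right.
\end{equation}
where $N\ge1$, $m>1$, $0<s<1$ and $T>0$. The datum $u_0$ is nonnegative, bounded and integrable, and we write $L=\|u_0\|_\infty$ and $M=\|u_0\|_1$. The question is whether the solution can occupy a bounded region at a positive time.

For $m=2$, Caffarelli and V\'azquez \cite{CV} showed that compact supports stay compact. Since no general comparison principle is available, they ruled out a first contact with specially chosen barriers, which they called \emph{true supersolutions}. Stan, del Teso and V\'azquez \cite{STV} then discovered that $m=2$ is a threshold. They extended the barrier argument to $2\le m<3$, and to all $m\geq2$ in \cite{STV2}. For $1<m<2$ and $N=1$ they proved that the support becomes unbounded at once. That proof passes to the primitive $v=\int_{-\infty}^xu$, as Biler, Karch and Monneau \cite{BKM} had done for $m=2$. It requires the continuity of $v$, a theory of viscosity solutions for the equation of $v$, and a barrier with a nonlocal correction. The case $N\ge2$ is stated as open in \cite[Remark 7]{STV3}, and the recent account in \cite{TGJ} still records only the one-dimensional result.

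Our aim is a short proof of both halves of this alternative. We write the nonlinear term as an integral against a single kernel, and we use the sign of that kernel at a contact point.

\medskip
\noindent{\bf Related models and methods.} Imbert \cite{Imbert} proved finite propagation for the equation $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u^{m-1})$ of Biler, Imbert and Karch \cite{BIK}. Our proof for $m\ge2$ is a reduction of the method of \cite{CV,Imbert}, and three of its ideas come from there: the lifted parabolic barrier, the absorption of the drift by the diffusion near the contact point, and the splitting of the integrals at a radius adapted to the barrier. What we remove are the separate arguments for $s<1/2$ and $s\ge1/2$, the separate study of contact at the edge of the barrier, and the iteration in time.

For $m<2$ the closest work is by Chodron de Courcel \cite{CdC}, who obtained positivity on the torus in every dimension. See \cite{CE} for the Coulomb case. On the torus one can use a barrier that is constant in space, so the drift vanishes at the contact point. In $\RN$ the barrier has to decay and the drift has to be controlled. The new ingredient that does this is Lemma \ref{LemKernel}. The shape of our barrier is suggested by the self-similar solutions in \cite{Huang,STVtrans}.

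\subsection{Main results}

The theorem of \cite{STV} concerns \emph{constructed} solutions. These are limits, as $\mu\to0$ and $\delta\to0$, of solutions of
\[
U_t=\delta\Delta U+\nabla\cdot\big((U+\mu)^{m-1}\nabla(-\Delta)^{-s}U\big)\quad\text{in }Q_T,\qquad U(\cdot,0)=u_0,
\tag{$P_{\mu\delta}$}\label{Preg}
\]
with $\mu,\delta\in(0,1)$. The following definition lists all that we use about them.

\begin{defn}\label{DefSol}
A \emph{regularized solution} is a distributional solution $U$ of \eqref{Preg} such that
$$
0\le U\le L,\qquad \int_{\RN}U(x,t)\,dx\le M\ \text{ for a.e. }t,\qquad \nabla U\in L^2(Q_T).
$$
A \emph{constructed solution} is a distributional solution $u$ of \eqref{model}, with locally integrable flux $u^{m-1}\nabla p$ and with $\int u(x,t)\,dx=M$ for a.e.\ $t$, which is the limit in $L^1_{loc}(Q_T)$ of regularized solutions $U_j$ with $\mu_j,\delta_j\to0$.
\end{defn}

The solutions in \cite[Theorems 1.2 and 1.3]{STV} are of this kind. The regularized solutions are the functions called $U_3$ there, and a diagonal choice turns the two successive limits into one. The construction in \cite{STV2}, which includes $m\ge3$, passes through the same problem.

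Because the flux is locally integrable, $u$ has a representative for which $t\mapsto\int u(x,t)\varphi(x)\,dx$ is continuous for each $\varphi\in C_c^\infty(\RN)$. We always use it. An inequality between $u$ and a continuous function that holds a.e.\ in $Q_T$ then holds, for \emph{every} $t\in(0,T)$, a.e.\ in $x$.

\begin{theorem}\label{ThmMain}
Let $N\ge1$ and $0<s<1$, and let $u$ be a constructed solution of \eqref{model}.

\smallskip
\noindent{\rm a) \textbf{(Finite propagation)}} Let $m\ge2$ and let $u_0$ vanish outside the ball $B_{R_0}$. Put $R_1=R_0+1+\sqrt{L+1}$. There is a constant $\Lambda=\Lambda(N,s,m,L,M)$ such that, for every $t\in(0,T)$,
$$
u(x,t)=0\quad\text{for a.e. }x\text{ with }|x|>R_1+\Lambda t .
$$

\noindent{\rm b) \textbf{(Infinite propagation)}} Let $1<m<2$ and $M>0$. For every $t\in(0,T)$ there is $c_t>0$ such that
\begin{equation}\label{lower}
u(x,t)\ge c_t\,(1+|x|)^{-\frac{N+2-2s}{2-m}}\quad\text{for a.e. }x\in\RN .
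\end{equation}
\end{theorem}

\noindent\textbf{Remark.} This contains \cite[Theorem 1.4]{STV}. Part a) there is the case $2\le m<3$. Part b) there takes $N=1$ and asserts that $\{|x|\ge R,\ u(x,t)>0\}$ has positive measure for all $R$, and that $u>0$ everywhere when $u_0$ is symmetric and non-increasing in $|x|$. Both assertions follow from \eqref{lower}. Indeed, the right-hand side is continuous, so the bound holds at \emph{every} $x$ once $u(x,t)$ is defined as the lower limit of its averages over small balls. It also holds at every $x$ for any representative that is continuous, or non-increasing in $|x|$. No symmetry of $u_0$ is needed.

\subsection*{Organization of the proofs}

\noindent$\bullet$ Section \ref{SecSetting} recalls the integral formulas for the pressure, and Section \ref{SecBasic} derives from them the estimate at a contact point.

\noindent$\bullet$ Parts a) and b) of Theorem \ref{ThmMain} are proved in Sections \ref{SecFinite} and \ref{SecInfinite}.

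\noindent$\bullet$ Like the earlier barrier arguments, ours uses the smoothness of the approximate solutions. The Appendix checks it by routine heat kernel estimates.

\section{Functional setting}\label{SecSetting}

Put $\sigma=2-2s\in(0,2)$. The operator $\nabla\Ks=\nabla(-\Delta)^{-s}$ is the Fourier multiplier $i\xi|\xi|^{-2s}$. It makes sense for all $N\ge1$ and $0<s<1$, and the pressure enters only through $\nabla p=\nabla\Ks[f]$ and $\Delta p=-(-\Delta)^{1-s}f$. If $f\in L^1(\RN)$ has bounded continuous derivatives up to order two, the classical singular integral formulas read, for any $r>0$,
\begin{align}
\nabla p(x)&=c\int_{|z|<r}\big(f(x+z)-f(x)\big)\frac{z\,dz}{|z|^{N+\sigma}}+c\int_{|z|>r}f(x+z)\frac{z\,dz}{|z|^{N+\sigma}},\label{gradp}\\
\Delta p(x)&=c\,\sigma\ \text{P.V.}\int_{\RN}\big(f(x+z)-f(x)\big)\frac{dz}{|z|^{N+\sigma}},\label{lapp}
\end{align}
with $c=2^{1-2s}\pi^{-N/2}\,\Gamma(N/2+1-s)/\Gamma(s)>0$. Note that $N+\sigma>1$.

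For fixed $\mu,\delta>0$, Problem \eqref{Preg} is a heat equation with a perturbation of order $\sigma<2$. This has the following consequence, proved in the Appendix.

\begin{lemma}\label{LemReg}
Let $U$ be a regularized solution and let $0<\tau<T$. In $\RN\times[\tau,T]$ the functions $U$, $U_t$, $\nabla U$, $D^2U$ are continuous and bounded, and $U\to0$ as $|x|\to\infty$ uniformly in $t$. Moreover, $\|U(t)-e^{\delta t\Delta}u_0\|_\infty\to0$ as $t\to0$.
\end{lemma}

\section{Basic estimate}\label{SecBasic}

Let $U$ be a regularized solution, let $p$ be its pressure, and put $w=U+\mu$. Then $\mu\le w\le L+1$, and the equation becomes
\begin{equation}\label{eqw}
w_t=\delta\Delta w+w^{m-1}\big(\Delta p+b\cdot\nabla p\big),\qquad b=(m-1)\frac{\nabla w}{w}.
\end{equation}
Fix a point $(x,t)\in Q_T$, evaluate $b$ there, and omit $t$ from the notation. Given $r>0$, define
\begin{equation}\label{defk}
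k(z)=c\,\frac{\sigma+b\cdot z}{|z|^{N+\sigma}},\qquad J=\int_{|z|>r}U(x+z)\,k(z)\,dz,
\end{equation}
and let $E(z)=w(x+z)-w(x)-\nabla w(x)\cdot z$.

\begin{lemma}\label{LemBasic}
Let $r|b|\le\sigma$ and $K\ge0$. There is $C_0=C_0(N,s)$ such that, at the point $(x,t)$:

\smallskip
\noindent{\rm (i)} if $E(z)\le K|z|^2$ for $|z|<r$, then \ $\Delta p+b\cdot\nabla p\le J+C_0\,r^{2s}(K+b\cdot\nabla w)$;

\smallskip
\noindent{\rm (ii)} if $E(z)\ge-K|z|^2$ for $|z|<r$, then \ $\Delta p+b\cdot\nabla p\ge J-C_0\,(r^{2s}K+r^{-\sigma}w)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the measure of the unit sphere. Combine \eqref{gradp} and \eqref{lapp}, and write $U(x+z)-U(x)=E(z)+\nabla w\cdot z$ for $|z|<r$. The odd term integrates to zero, and we are left with
$$
\Delta p+b\cdot\nabla p=J+\int_{|z|<r}E(z)k(z)\,dz+\frac{c\,\omega}{2sN}\,r^{2s}\,b\cdot\nabla w-c\,\omega\,r^{-\sigma}U .
$$
Since $r|b|\le\sigma$, we have $k\ge0$ for $|z|<r$. Also $\int_{|z|<r}|z|^2k\,dz=\frac{c\sigma\omega}{2s}r^{2s}$. Both claims follow, because $b\cdot\nabla w\ge0$ and $0\le U\le w$.
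\end{proof}

In the next two sections, $C$, $C_1$, $C_2$ denote constants that depend only on $N,s,m,L,M$.

\section{Finite propagation for $m\ge2$}\label{SecFinite}

\begin{proof}[Proof of Theorem \ref{ThmMain}, part a)]
Fix a unit vector $e$ and consider the planar barrier
$$
V=h^2+\eta,\qquad h=(R_1+\Lambda t-x\cdot e)_+,\qquad \eta=(\mu+\delta)\exp(\Lambda t),
$$
with $\Lambda>0$ to be chosen. It is of class $C^1$. We claim that $w<V$ in $Q_T$.

\step{First contact.} For $|x|\le R_0+1$ we have $V>L+1\ge w$. By Lemma \ref{LemReg}, $U<\delta$, and hence $w<V$, both when $|x|\ge R_0+1$ and $t$ is small, and when $|x|$ is large. So if the claim fails, there is a point $(x,t)\in Q_T$ at which $w=V$, while $w\le V$ in $\RN\times(0,t]$. At this point
\begin{equation}\label{contactA}
w=h^2+\eta,\qquad\nabla w=-2he,\qquad w_t\ge V_t\ge\Lambda(h+\eta).
\end{equation}
Moreover, for all $z\in\RN$,
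\begin{equation}\label{above}
w(x+z)\le(h-e\cdot z)^2+\eta=w(x)+\nabla w(x)\cdot z+(e\cdot z)^2 .
\end{equation}
In particular $E(z)\le|z|^2$ and $\Delta w\le2$.

\step{Estimate of the pressure.} Since $h\le\sqrt w$, we have $|b|\le2(m-1)/\sqrt w$ and $b\cdot\nabla w\le4(m-1)$. Lemma \ref{LemBasic} (i) therefore applies with $K=1$ and
$$
r=\frac{\sigma\sqrt w}{2(m-1)}\le C .
$$
For $|z|>r$, inequality \eqref{above} gives $U(x+z)\le(\sqrt w+|z|)^2\le C|z|^2$. We use this bound where $|z|<1$, and the mass where $|z|>1$:
\begin{equation}\label{JA}
J\le c\,(\sigma+|b|)\left(C\int_{|z|<1}|z|^{2-N-\sigma}dz+\int_{|z|>1}U(x+z)\,dz\right)\le C(1+|b|).
\end{equation}
Hence $\Delta p+b\cdot\nabla p\le C(1+h/w)$, and \eqref{eqw} yields
$$
w_t\le2\delta+Cw^{m-2}(w+h)\le C_1(h+\eta).
$$
The last step uses $m\ge2$, together with $w\le L+1$, $\delta\le\eta$ and $w\le h\sqrt{L+1}+\eta$. For $\Lambda=C_1+1$ this contradicts \eqref{contactA}, and the claim is proved.

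\step{Passage to the limit.} Applying the claim to $U_j$ and letting $j\to\infty$, we get $u\le h^2$. Thus $u(\cdot,t)$ vanishes a.e.\ in the half-space $x\cdot e>R_1+\Lambda t$. It remains to let $e$ run through a countable dense set of directions.
\end{proof}

\section{Infinite propagation for $1<m<2$ and $N\ge1$}\label{SecInfinite}

The barrier will be a multiple of $\rho^{-\gamma}$, where
$$
\rho=\rho(x)=(R^2+|x|^2)^{1/2},\qquad R\ge1,\qquad \gamma=\frac{N+\sigma}{2-m}.
$$
At a contact point we then have $b=-\beta x/\rho^2$ with $\beta=(m-1)\gamma$, so that $|b|\le\beta/\rho$. The next lemma shows that, for this $b$, the mass near the origin and the mass far from it contribute to $J$ on the same scale $\rho^{-N-\sigma}$, and that the former has the good sign. Put $\kappa=\sigma/(2\beta)$.

\begin{lemma}\label{LemKernel}
Let $k$ be given by \eqref{defk} with $b=-\beta x/\rho^2$. There are $c_1,c_2>0$, depending only on $N,s,m$, such that for all $y\ne x$
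$$
\rho^{N+\sigma}\,k(y-x)\ge
\begin{cases}
c_1&\text{if }|y|\le\kappa R,\\
-c_2&\text{if }|y|>\kappa R.
\end{cases}
$$
\end{lemma}

\begin{proof}
If $|y|\le\kappa R$, then $|y-x|\le(1+\kappa)\rho$ and
$$
b\cdot(y-x)=\beta\,\frac{|x|^2-x\cdot y}{\rho^2}\ge-\frac{\beta|y|}{\rho}\ge-\frac\sigma2 .
$$
This gives the first bound. For the second, note that $k(z)<0$ forces $|z|>\sigma\rho/\beta=2\kappa\rho$. In that case
$$
k(z)\ge-c\beta\rho^{-1}|z|^{1-N-\sigma}\ge-c\beta(2\kappa)^{1-N-\sigma}\rho^{-N-\sigma}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}, part b)]
Fix $r\in(0,1]$, independent of $R$, so small that $r\beta\le\sigma$ and $(c_1+c_2)L|B_r|\le c_1M/2$. The ball $B_r(x)$ carries mass at most $L|B_r|$. So whenever $b=-\beta x/\rho^2$, Lemma \ref{LemKernel} gives
\begin{equation}\label{JB}
\rho^{N+\sigma}J\ \ge\ G(t):=(c_1+c_2)\int_{|y|\le\kappa R}U(y,t)\,dy-\Big(c_2+\frac{c_1}2\Big)M .
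\end{equation}
The function $G$ is continuous and bounded on $(0,T)$. With $\nu=1/(2-m)$ and $\lambda>0$ to be chosen, define
\begin{equation}\label{barrierB}
V(x,t)=\big(a(t)_+\big)^\nu\rho^{-\gamma},\qquad a(t)=\frac1\nu\int_0^te^{-\lambda(t-\tau)/\nu}\,G(\tau)\,d\tau ,
\end{equation}
so that $\nu a'=G-\lambda a$ and $a(0)=0$. We claim that $w>V$ in $Q_T$.

\step{First contact.} We have $V<\mu\le w$ when $t$ is small and when $|x|$ is large. So if the claim fails, there is a point $(x,t)\in Q_T$ at which $w=V$, while $w\ge V$ in $\RN\times(0,t]$. There $V\ge\mu$, so $a(t)>0$, and $\nabla w=\nabla V$, so $b=-\beta x/\rho^2$. The exponents $\nu$ and $\gamma$ are such that $a^{\nu-1}\rho^{-\gamma}=V^{m-1}\rho^{-N-\sigma}$. Hence
\begin{equation}\label{contactB}
w_t\le V_t=V^{m-1}\rho^{-N-\sigma}G-\lambda V .
\end{equation}

\step{Estimate of the pressure.} Since $\rho\ge1$ and $|\nabla\rho|\le1$, we have $|D^2V(x+z)|\le CV(x)$ for $|z|\le1$, with $C$ independent of $R$. As $w$ lies above $V$, it follows that $E(z)\ge-CV(x)|z|^2$ for $|z|\le1$, and that $\Delta w\ge-CV$ at the contact point. Now \eqref{eqw}, Lemma \ref{LemBasic} (ii) and \eqref{JB} give
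$$
w_t\ge-C\delta V+V^{m-1}\big(\rho^{-N-\sigma}G-CV\big)\ge V^{m-1}\rho^{-N-\sigma}G-C_2V,
$$
because $\delta<1$ and $V=w\le L+1$. For $\lambda=C_2+1$ this contradicts \eqref{contactB}. The claim is proved, and $\lambda$ does not depend on $R$, $\mu$ or $\delta$.

\step{Passage to the limit.} Let $G_R$ and $a_R$ be defined by \eqref{JB} and \eqref{barrierB} with $u$ in place of $U$. As $j\to\infty$, the amplitudes $a$ associated with $U_j$ converge boundedly to $a_R$. Therefore, for every $R\ge1$ and every $t\in(0,T)$,
$$
u(x,t)\ge\big(a_R(t)_+\big)^\nu\,(R^2+|x|^2)^{-\gamma/2}\quad\text{for a.e. }x .
$$
Finally fix $t$ and let $R\to\infty$. Since $u(\cdot,\tau)$ has mass $M$, we have $G_R(\tau)\to c_1M/2$ boundedly for a.e.\ $\tau$, and so
$$
a_R(t)\longrightarrow\frac{c_1M}{2\lambda}\big(1-e^{-\lambda t/\nu}\big)>0 .
$$
Choosing $R$ with $a_R(t)>0$, we obtain \eqref{lower} with $c_t=a_R(t)^\nu R^{-\gamma}$.
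\end{proof}

\section{Appendix: smoothness of the regularized solutions}

\begin{proof}[Proof of Lemma \ref{LemReg}]
Here constants may also depend on $\mu$, $\delta$ and $T$. Write $\A=\nabla\Ks$, $S(t)=e^{\delta t\Delta}$, $g=(U+\mu)^{m-1}$ and $F=g\,\A U$. Fix $\theta\in(0,1)$ with $\theta>1-2s$. In the H\"older norms of $\RN$, with $\|\cdot\|_{C^0}=\|\cdot\|_\infty$, we have
\begin{equation}\label{holder}
\|\A f\|_{C^\alpha}\le C\big(\|f\|_{C^{\alpha+\theta}}+\|f\|_1\big),\qquad\alpha\ge0 .
\end{equation}
To see this, take $r=1$ in \eqref{gradp}. For the first integral use $\|f(\cdot+z)-f\|_{C^\alpha}\le C|z|^\theta\|f\|_{C^{\alpha+\theta}}$. The second is the convolution of $f$ with a bounded kernel whose gradient is a finite measure.

\step{Bound on the flux.} We first show that
\begin{equation}\label{flux}
\|F(t)\|_\infty\le Ct^{-\theta/2}.
\end{equation}
If $s>1/2$, the kernel $z/|z|^{N+\sigma}$ belongs to $L^1+L^\infty$, so $F$ is bounded. Let $s\le1/2$ and $X=H^\theta\cap C^\theta$. The symbol of $\A$ shows that it maps $H^\theta$ into $L^2$. It also maps $X$ into $L^\infty$, since the kernel is now square integrable on $|z|>1$. In particular $F\in L^2(Q_T)$. For every $s$, then, Duhamel's formula holds:
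\begin{equation}\label{duhamel}
U=U^0+\T U,\qquad U^0(t)=S(t)u_0,\qquad \T W(t)=\int_0^t\nabla\cdot S(t-\tau)\big(g\,\A W\big)(\tau)\,d\tau .
\end{equation}
We regard $g$ as a given bounded coefficient, so that $\T$ is linear. For $s\le1/2$, put $\varepsilon=(1-\theta)/2$ and let $Y$ be either $H^\theta$ or $X$. The heat kernel estimates give $\|U^0(t)\|_X\le Ct^{-\theta/2}$ and the case $n=1$ of
$$
\|\T^nW(t)\|_Y\le\frac{C^n}{\Gamma(n\varepsilon)}\int_0^t(t-\tau)^{n\varepsilon-1}\|W(\tau)\|_Y\,d\tau .
$$
The general case follows by induction with the Beta integral. Taking $Y=H^\theta$ and using $U\in L^2(0,T;H^1)$, we see that $\T^nU\to0$ in $L^2(0,T;H^\theta)$. Hence $U=\sum_{n\ge0}\T^nU^0$. Summing this series with $Y=X$ gives $\|U(t)\|_X\le Ct^{-\theta/2}$, and \eqref{flux} follows.

By \eqref{flux} and \eqref{duhamel},
$$
\|U(t)-U^0(t)\|_\infty\le C\int_0^t(t-\tau)^{-1/2}\tau^{-\theta/2}\,d\tau=Ct^{(1-\theta)/2},
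$$
which is the last assertion of the lemma.

\step{Bootstrap.} In this step all bounds are uniform for $t\in[\tau,T]$, for each $\tau>0$. By \eqref{flux}, $F$ is bounded in $C^0$. Suppose that it is bounded in $C^\alpha$. Duhamel's formula, started at time $\tau/2$, bounds $U$ in $C^{\alpha'}$ for every $\alpha'<\alpha+1$. Since $v\mapsto(v+\mu)^{m-1}$ is smooth on $[0,L]$, estimate \eqref{holder} then bounds $F$ in $C^{\alpha'-\theta}$ whenever $\alpha'\ge\theta$. Each round gains at least $(1-\theta)/2$, so all space derivatives of $U$ and $F$ are bounded.

By the equation, $U_t$ and its space derivatives are bounded too. Thus $U$, $\nabla U$ and $D^2U$ are Lipschitz in $(x,t)$. Formulas \eqref{gradp} and \eqref{lapp} now show that $\nabla p$ and $\Delta p$ are continuous, since the region $|z|>\ell$ contributes $O(\ell^{1-N-\sigma})$ to \eqref{gradp}, uniformly in $(x,t)$. Hence $U_t$ is continuous. Finally, a Lipschitz integrable function on $\RN\times[\tau,T]$ tends to zero uniformly as $|x|\to\infty$.
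\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ \textbf{Growth of the support.} For $s<1/2$ the proof also gives the growth estimate of \cite[Section 7]{STV}. In this range $|z|^{1-N-\sigma}$ is integrable at infinity, so the bound $U\le L$ can replace the mass in \eqref{JA}, and $\Lambda$ does not depend on $M$. Given $t_0\in(0,T)$, apply part a) at time $t=1$ to the constructed solution $u(t_0^{1/\sigma}x,t_0t)$. It follows that $u(\cdot,t_0)$ is supported in the ball of radius $R_0+C\,t_0^{1/(2-2s)}$, with $C=C(N,s,m,L)$.

\medskip
\noindent$\bullet$ \textbf{The decay exponent.} For $s>1/2$ and $m=(N+6s-2)/(N+2s)$, Huang \cite{Huang} found explicit self-similar solutions with profile proportional to $(R^2+|y|^2)^{-(N+2s)/2}$. For this $m$ the exponent in \eqref{lower} equals $N+2s$, so the bound has the same decay as those solutions. We do not prove a matching upper bound for general $m$.

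\medskip
\noindent$\bullet$ \textbf{General weak solutions.} As in \cite{STV}, the results concern constructed solutions. Uniqueness in several dimensions is open, and our argument does not cover weak solutions that are not limits of \eqref{Preg}.

\begin{thebibliography}{99}\small

\bibitem{BIK} P. Biler, C. Imbert and G. Karch, \emph{The nonlocal porous medium equation: Barenblatt profiles and other weak solutions}, Arch. Ration. Mech. Anal. 215 (2015), 497--529.

\bibitem{BKM} P. Biler, G. Karch and R. Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{CV} L. Caffarelli and J. L. V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. 202 (2011), 537--565.

\bibitem{CdC} A. Chodron de Courcel, \emph{On clogged and fast diffusions in porous media with fractional pressure}, arXiv:2501.11645.

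\bibitem{CE} A. Chodron de Courcel and C. Elbar, \emph{On a repulsion model with Coulomb interaction and nonlinear mobility}, arXiv:2510.16894.

\bibitem{TGJ} F. del Teso, D. G\'omez-Castro and E. R. Jakobsen, \emph{Finite-volume schemes for the Porous-Medium Equation with non-local pressure}, arXiv:2612.10132.

\bibitem{Huang} Y. Huang, \emph{Explicit Barenblatt profiles for fractional porous medium equations}, Bull. Lond. Math. Soc. 46 (2014), 857--869.

\bibitem{Imbert} C. Imbert, \emph{Finite speed of propagation for a non-local porous medium equation}, Colloq. Math. 143 (2016), 149--157.

\bibitem{STVtrans} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Transformations of self-similar solutions for porous medium equations of fractional type}, Nonlinear Anal. 119 (2015), 62--73.

\bibitem{STV} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Finite and infinite speed of propagation for porous medium equations with nonlocal pressure}, J. Differential Equations 260 (2016), 1154--1199. Numbering as in arXiv:1506.04071.

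\bibitem{STV3} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Porous medium equation with nonlocal pressure}, in Current Research in Nonlinear Analysis, Springer, 2018. Numbering as in arXiv:1801.04244.

\bibitem{STV2} D. Stan, F. del Teso and J. L. V\'azquez, \emph{Existence of weak solutions for a general porous medium equation with nonlocal pressure}, Arch. Ration. Mech. Anal. 233 (2019), 451--496.

\end{thebibliography}

\end{document}
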